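\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\scop}{sc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\mathcal}{\mathscr}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
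\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Exponential Mean Ideals and Algebraic $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeroth Hochschild homology of $B(H)$ with coefficients in an operator ideal $I$ vanishes precisely when $I$ is stable under the arithmetic mean. We prove the corresponding theorem in degree one for arbitrary ideals: $H_1(B(H),I)$ vanishes precisely when $I$ is stable under the exponential mean $\xi\mapsto\sum_m2^{-m}D_m\xi$. The same condition governs the relative cyclic homology in degree one. It holds for all quasi-Banach ideals, and for principal ideals it is the $\Delta_{1/2}$-condition. As a consequence, for every quasi-Banach ideal the algebraic $K$-group $K_2(B(H):I)\cong K_3(B(H)/I)$ is $\Z$ if $I$ contains the harmonic sequence and is zero otherwise. In particular it is zero for the trace class.
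\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Which operators in an ideal $I$ of $B:=B(H)$ are sums of commutators $[a,x]$ with $a\in I$ and $x\in B$? Kalton answered this for the trace class \cite{Ka1}, and Dykema, Figiel, Weiss and Wodzicki for all ideals \cite{DFWW}, in both cases in terms of arithmetic means. In particular, $I/[I,B]=0$ exactly when $I$ is arithmetic mean stable. Kaftal and Weiss developed the theory of soft ideals and arithmetic mean ideals \cite{KW1} in order to determine the size of this quotient, that is, the number of traces on $I$ \cite{KW2}.

The quotient $I/[I,B]$ is the Hochschild homology group $H_0(B,I)$. The next group describes the \emph{relations} among commutators. It vanishes when every identity $\sum_i[a_i,x_i]=0$ is a formal consequence of biadditivity and of
\[
[a,xy]=[ax,y]+[ya,x].
\]
These groups are closely tied to algebraic $K$-theory. By an exact sequence of Wodzicki \cite{Wo}, proved and extended by Corti\~nas and Thom \cite{CT}, for a large class of ideals $H_0(B,I)$ controls the relative group $K_1(B:I)$, and a quotient $HC_1(B:I)$ of $H_1(B,I)$ controls $K_2(B:I)$. Wodzicki showed that the homology vanishes in all degrees when it vanishes in degree zero, and he located the first nonzero cyclic homology group of each Schatten ideal. Corti\~nas \cite{Co} studied the higher groups for an analogue of $B$ consisting of sparse matrices. To our knowledge, $H_1(B,I)$ and $K_2(B:I)$ had not been determined even for the trace class.

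We determine all the ideals whose homology vanishes in degree one. Let $\Sigma(I)$ be the characteristic set of $I$ and $D_m$ the $m$-fold ampliation. Our main result (Theorem~\ref{thm:main}) is that for every nonzero proper ideal
\[
H_1(B,I)=0\quad\Longleftrightarrow\quad
\sum_{m=1}^\infty2^{-m}D_m\xi\in\Sigma(I)\ \text{ for all }\xi\in\Sigma(I),
\]
and that $HC_1(B:I)$ is uncountable when this condition fails.

In Section~\ref{sec:2} we study the condition, which we call exponential mean stability. It holds for quasi-Banach ideals and for the am-closed and am-open ideals of \cite{DFWW,KW1}. For a principal ideal it is the $\Delta_{1/2}$-condition on the generator (Proposition~\ref{prop:examples}).

In Section~\ref{sec:3} we prove a finite dimensional theorem. A relation among commutators of $k\times k$ matrices is an infinite sum of elementary relations whose coefficients decay at a stretched exponential rate independent of $k$ (Theorem~\ref{thm:finite}). The decay comes from a random system of words that are exponentially long but are computed with polynomially many multiplications.

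In Section~\ref{sec:4} we convert these infinite sums into finite algebraic identities in $B$, which proves that the condition is sufficient (Theorem~\ref{thm:vanish}).

In Section~\ref{sec:5} we prove that it is necessary (Theorem~\ref{thm:nonvanish}). Families of relations carry a symplectic form, and a bound on the number of solutions of polynomial systems limits how fast its volume can be made to decay.

In Section~\ref{sec:6} we obtain the applications to $K$-theory (Theorem~\ref{thm:K2}). For instance, $K_3(B/\cL_1)=0$, whereas $K_3(B/I)$ is uncountable for some principal ideals lying between $\cL_{1/3}$ and $\cL_1$.

\section{Preliminaries and Exponential Mean Ideals}\label{sec:2}

Ideals are nonzero, proper and two-sided, and $H$ is separable and infinite dimensional. We use the notation of \cite{KW1}. Thus $c_o^*$ is the cone of sequences decreasing to zero, and $\Sigma(I)\subset c_o^*$ consists of the $s$-number sequences $s(a)$, $a\in I$. It is a hereditary cone invariant under the ampliations $(D_m\xi)_i=\xi_{\lceil i/m\rceil}$, and it determines $I$ on every separable Hilbert space \cite{Cal}. We write $\xi_a$ for the arithmetic mean of $\xi$, $\omega$ for the harmonic sequence, $(\xi)$ for the ideal generated by $\diag\xi$, and $\cL_p$ for the Schatten ideals. By \cite{DFWW}, a rank one projection belongs to $[I,B]$ if and only if $\omega\in\Sigma(I)$.

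\begin{deff}
The \emph{exponential mean} of $\xi\in c_o^*$ is
\[
\xi_e:=\sum_{m=1}^\infty2^{-m}D_m\xi\in c_o^*.
\]
An ideal $I$ is \emph{exponential mean stable} (em-stable for short) if $\xi_e\in\Sigma(I)$ for all $\xi\in\Sigma(I)$.
\end{deff}

The precise choice of weights does not matter, and this is what makes our upper and lower estimates meet.

\begin{lemma}\label{lem:forms}
For every ideal $I$ the following are equivalent.
\begin{enumerate}
\item[(i)] $I$ is em-stable.
\item[(ii)] For every $\xi\in\Sigma(I)$ there is $C>0$ with $\sup_me^{-Cm^2}D_m\xi\in\Sigma(I)$.
\item[(iii)] For every $\xi\in\Sigma(I)$ and $\alpha>0$, the decreasing rearrangement of the double sequence $\langle\xi_ie^{-j^\alpha}\rangle_{i,j\ge1}$ belongs to $\Sigma(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii). Take $C=1$.

(ii) $\Rightarrow$ (iii). Fix an integer $l>4/\alpha$. Applying (ii) $l$ times gives $\zeta\in\Sigma(I)$ and $C>0$ with $\zeta\ge e^{-Cm^2}D_{m^l}\xi$ for all $m$. Taking $m=\lceil j^{2/l}\rceil$, we see that a multiple $\eta$ of $\zeta$ satisfies $\eta\ge e^{-j^\alpha}D_{j^2}\xi$ for all $j$. Hence for $t>0$,
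\[
\#\{(i,j)\mid\xi_ie^{-j^\alpha}>t\}\le\sum_jj^{-2}\,\#\{i\mid\eta_i>t\}\le2\,\#\{i\mid\eta_i>t\},
\]
so the rearrangement is at most $D_2\eta$.

(iii) $\Rightarrow$ (i). For $\alpha=1/2$ the rearrangement dominates $e^{-\sqrt m}D_m\xi$ for every $m$, and $\sum_m2^{-m}e^{\sqrt m}<\infty$.
\end{proof}

Recall from \cite{KW1} that $I$ is am-closed if $\xi_a\le\eta_a$ and $\eta\in\Sigma(I)$ imply $\xi\in\Sigma(I)$, and am-open if every element of $\Sigma(I)$ is dominated by some $\eta_a\in\Sigma(I)$. The soft interior and soft cover are $\se I=IK(H)$ and $\scop I=I:K(H)$. The $\Delta_{1/2}$-condition on $\xi$ is $D_2\xi=O(\xi)$. A quasi-Banach ideal is one that is complete for a quasi-norm satisfying $\|xay\|_I\le\|x\|\,\|a\|_I\|y\|$. Sums of ampliations in such ideals were used by Kalton to prove their geometric stability \cite{Ka2}.

\begin{proposition}\label{prop:examples}\
\begin{enumerate}
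\item[(i)] Quasi-Banach, am-closed and am-open ideals are em-stable.
\item[(ii)] $(\xi)$ is em-stable if and only if $\xi$ satisfies the $\Delta_{1/2}$-condition.
\item[(iii)] If $I$ is em-stable, so are $\se I$ and $\scop I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A quasi-norm is equivalent to a $p$-norm for some $p>0$. Then $\|\diag D_m\xi\|_I=O(m^{1/p})$, so the series for $\diag\xi_e$ converges in $I$. For the other two classes, $(D_m\xi)_a\le m\xi_a$ and $D_m\eta_a\le m\eta_a$ give $(\xi_e)_a\le2\xi_a$ and $(\eta_a)_e\le2\eta_a$.

(ii) The $\Delta_{1/2}$-condition gives $D_m\xi\le Cm^C\xi$ for some $C$, whence stability. Conversely, $\xi_e=O(D_m\xi)$ implies $D_{2m}\xi=O(D_m\xi)$, and evaluation at the multiples of $m$ gives $D_2\xi=O(\xi)$.

(iii) For $\gamma,\xi\in c_o^*$ we have $4^{-m}D_m(\gamma\xi)\le\gamma_e\xi_e$, so $\se I$ satisfies Lemma~\ref{lem:forms}(ii). For $\scop I$ use $\gamma\xi_e\le(\gamma\xi)_e$.
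\end{proof}

We now recall the homology groups; see \cite{Lo}. They are purely algebraic and are taken over $\Q$, as $K$-theory requires. For a unital algebra $A$ and a bimodule $X$, the groups $H_n(A,X)$ are the homology of the Hochschild complex $(X\otimes A^{\otimes n},\partial)$, where
\[
\partial(a\otimes x)=[a,x],\qquad
\partial(a\otimes x\otimes y)=ax\otimes y-a\otimes xy+ya\otimes x.
\]
The corner embedding of $(A,X)$ in $(M_2(A),M_2(X))$ induces an isomorphism on homology, whose inverse is induced by the generalized trace \cite[Section~1.2]{Lo}.

Write $a\,dx$ for the class of $a\otimes x$ modulo boundaries. Then $a\,d(xy)=(ax)\,dy+(ya)\,dx$ and $a\,d1=0$. Expanding $a\,d(Px)$ shows that for an idempotent $P\in A$,
\begin{equation}\label{eq:local}
a\,dx=0\qquad\text{if }a=PaP\text{ and }Px=xP=0.
\end{equation}
For invertible $u$ put $a^u:=u^{-1}au$ and $a[u]:=(u^{-1}a)\,du$. Then
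\begin{equation}\label{eq:cocycle}
a[uv]=a[u]+a^u[v],\qquad\partial(a[u])=a^u-a.
\end{equation}
The relative cyclic homology $HC_*(B:I)$ is the homology of the kernel of the map of Connes complexes induced by $B\to B/I$. In low degrees this gives $HC_0(B:I)=I/[I,B]$ and
\begin{equation}\label{eq:HC}
HC_1(B:I)=H_1(B,I)\big/\operatorname{span}_\Q\{g\,dh+h\,dg\mid g,h\in I\}.
\end{equation}

We shall use the following familiar fact twice (cf.\ \cite{FH}).

\begin{lemma}\label{lem:two}
A matrix $y$ of trace zero equals $[f_1,g_1]+[f_2,g_2]$ for matrices of the same size with $\|f_i\|\le\|y\|$ and $\|g_i\|\le1$.
\end{lemma}

\begin{proof}
Treat the real and imaginary parts separately. If $y=y^*$, order its eigenvalues so that their partial sums lie in $[-\|y\|,\|y\|]$, and let $f$ be the diagonal matrix of these sums. Then $y=f-f^u=[-u^{-1}f,u]$ for a cyclic permutation matrix $u$.
\end{proof}

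\section{Cycles on Finite Dimensional Unitary Groups}\label{sec:3}

In this section $k=2^n$ with $n\ge1$. We give $M_k=M_k(\C)$ the norm $\|a\|_2=(k^{-1}\Tr a^*a)^{1/2}$ and let $V$ be the subspace of trace zero matrices. A \emph{chain} is an absolutely summable function $U(k)\to M_k$, written $\sum_\sigma a_\sigma\{g_\sigma\}$. It is a \emph{cycle} if $\sum_\sigma(a_\sigma^{g_\sigma}-a_\sigma)=0$. The \emph{relator} with coefficient $a$ is the cycle
\[
R(a;u,v):=a\{u\}+a^u\{v\}-a\{uv\}.
\]

Call a sum of terms or of relators \emph{rapid} if its coefficients can be enumerated so that $\|a_\sigma\|_2\le Ce^{-\sigma^\alpha}$. Here it is understood that $C,\alpha>0$ are uniform: they may depend on the number $r$ in Theorem~\ref{thm:finite}, but not on $k$ or on any matrices. Equivalently, the norms are uniformly bounded and the number of them exceeding $e^{-x}$ is bounded by a fixed polynomial in $x\ge0$. In particular, a double sum with $\|a_{\sigma,\tau}\|_2\le Ce^{-\sigma^\alpha-\tau^\alpha}$ is rapid.

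Let $\cP\subset U(k)$ be the finite group generated by $i1$ and the $n$-fold tensor products of the Pauli matrices and the $2\times2$ identity. Its elements commute up to sign. The $4^n$ tensor products form an orthonormal basis of $M_k$ consisting of eigenvectors for conjugation by $\cP$, with distinct characters. In particular, the average of $a^Q$ over $Q\in\cP$ is zero for $a\in V$, so
\begin{equation}\label{eq:half}
\frac1{|\cP|}\sum_{Q\in\cP}\Big\|\frac{a+a^Q}2\Big\|_2^2=\frac12\|a\|_2^2\qquad(a\in V).
\end{equation}
The normalizer $\cC$ of $\cP$ in $U(k)$, the Clifford group, is compact. It induces the full symplectic group on $\cP/\langle i1\rangle\cong\mathbb F_2^{2n}$ (see \cite{CRSS}), so it permutes transitively the lines spanned by the basis elements other than $1$. Hence $\cC$ acts irreducibly on $V$.

We first reduce arbitrary chains to chains supported on $\cC$. Fix $Z\in U(k)$ and an integer $j\ge1$, and put $m=1000j$. Define random unitaries $Z_{l,s}$, for $0\le l\le j$ and $1\le s\le m$, by
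\[
Z_{0,s}=Z,\qquad Z_{l+1,s}=Z_{l,p}\,A\,Z_{l,q}.
\]
The triple $(p,q,A)$ is chosen anew for each $(l,s)$, with $p,q$ uniform in $\{1,\dots,m\}$ and $A$ Haar distributed in $\cC$, all choices being independent. Let $\iota_s:V\to V^m$ be the coordinate inclusions into the Hilbert direct sum, and define $J_l:V^m\to V^m$ by
\[
J_l\iota_s=2^{-1/2}(\iota_p+\iota_qW),\qquad Wa:=a^{Z_{l,p}A},
\]
using the same triple.

\begin{lemma}\label{lem:variance}
Let $0\le l\le j$, and condition on the choices made at the steps before $l$. Let $T$ be a fixed linear map from $V^m$ to a finite dimensional Hilbert space $E$, with $m\|T\iota_s\|^2\le\lambda$ for all $s$, and put $S=TJ_l\cdots J_{j-1}$. Then for $v\in E$,
\[
\E\,SS^*v=TT^*v,\qquad\E\|SS^*v-TT^*v\|^2\le\frac{\lambda^2}{50}\|v\|^2.
\]
\end{lemma}

\begin{proof}
Assume $\|v\|=1$. For $l\le h\le j$ put
\begin{gather*}
T_{h,s}=\sqrt m\,TJ_l\cdots J_{h-1}\iota_s,\qquad
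t_{h,s}=\frac{\Tr T_{h,s}^*T_{h,s}}{\dim V},\\
z_{h,s}=(t_{h,s},\,T_{h,s}T_{h,s}^*v)\in\R\oplus E.
\end{gather*}
Let $\bar z_h$ be the average of $z_{h,s}$ over $s$. The second components of $\bar z_l$ and $\bar z_j$ are $TT^*v$ and $SS^*v$.

Condition on the steps before $h$ and omit the subscript $h$. Since $T_{h+1,s}=2^{-1/2}(T_p+T_qW)$, we have $z_{h+1,s}=\frac12(z_p+z_q)+\zeta$, where
\[
\zeta=\Big(\frac{\re\Tr T_p^*T_qW}{\dim V},\ \tfrac12(T_qWT_p^*+T_pW^*T_q^*)v\Big).
\]
Fix $p,q$ and average over $A$. Irreducibility and Schur's lemma give $\E W=0$, $\E\|T_qWa\|^2=t_q\|a\|_2^2$ and $\E\|T_pW^*a\|^2=t_p\|a\|_2^2$. Thus $\zeta$ has mean zero and mean square at most
\[
t_pt_q+\tfrac12\big(t_q\|T_p^*v\|_2^2+t_p\|T_q^*v\|_2^2\big).
\]
The average of this bound over $p,q$ is at most $2\|\bar z_h\|^2$.

Consequently the $z_{h+1,s}$ are conditionally independent with mean $\bar z_h$, and $\bar z_h$ is a martingale. For $\phi_h=\E\,m^{-1}\sum_s\|z_{h,s}\|^2$ and $\psi_h=\E\|\bar z_h\|^2$ we obtain
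\[
\phi_{h+1}\le\tfrac12\phi_h+\tfrac52\psi_h,\qquad\psi_{h+1}\le\psi_h+\phi_{h+1}/m.
\]
Put $M_h=2\lambda^2(1+5/m)^{h-l}$. As $\psi_l\le\phi_l\le M_l$, induction gives $\psi_h\le M_h$, $\phi_{h+1}\le5M_h$ and $\psi_{h+1}-\psi_h\le M_{h+1}-M_h$. Therefore
\[
\E\|\bar z_j-\bar z_l\|^2=\psi_j-\psi_l\le2\lambda^2(e^{1/200}-1)\le\lambda^2/50.\qedhere
\]
\end{proof}

The next lemma gains an exponential factor in norm at polynomial cost.

\begin{lemma}\label{lem:gain}
There is an absolute constant $C$ such that for all $j\ge1$, $a\in V$ and $Z\in U(k)$ one can write
\[
a\{Z\}=\sum_ib_i\{Z_i\}+\sum_ic_i\{A_i\}+\sum_iR(f_i;u_i,v_i)
\]
with at most $Cj^3$ summands, all coefficients in $V$, all $A_i\in\cC$, and
\[
\sum_i\|b_i\|_2\le4\cdot2^{-j/2}\|a\|_2,\qquad\|c_i\|_2,\ \|f_i\|_2\le Cj^2\|a\|_2.
\]
\end{lemma}

\begin{proof}
Assume $\|a\|_2=1$. Define $T:V^m\to V$ by $Tx=m^{-1/2}\sum_sx_s$, and put
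\[
S=TJ_0\cdots J_{j-1},\qquad x^{(j)}=S^*a,\qquad x^{(l)}=J_lx^{(l+1)}.
\]
By Lemma~\ref{lem:variance} with $\lambda=1$, the probability that $\|SS^*a-a\|_2>1/2$ is at most $4/50$.

Next, $x^{(l)}=S_lS_l^*v_l$, where $S_l=J_l\cdots J_{j-1}$ and $v_l=(TJ_0\cdots J_{l-1})^*a$. The vector $v_l$ is determined by the steps before $l$, and $\E\|v_l\|^2=1$ by the martingale property in the preceding proof. Lemma~\ref{lem:variance}, applied to the identity of $V^m$ with $\lambda=m$, gives $\E\|x^{(l)}\|^2\le1+m^2/50\le m^2$. So we can fix an outcome for which
\[
\|SS^*a-a\|_2\le\tfrac12,\qquad\sum_{l=1}^j\|x^{(l)}\|^2\le2jm^2.
\]

Consider the chains $z_l=m^{-1/2}2^{-l/2}\sum_sx^{(l)}_s\{Z_{l,s}\}$. The identity
\[
b\{uAv\}=b\{u\}+b^{uA}\{v\}+b^u\{A\}-R(b;u,A)-R(b;uA,v)
\]
shows that $z_{l+1}-z_l$ is a sum of $m$ terms supported on $\cC$ and $2m$ relators, with coefficients of norm at most $\|x^{(l+1)}\|$. Moreover $z_0=(SS^*a)\{Z\}$. The norms of the coefficients of $z_j$ add up to at most
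\[
2^{-j/2}\|S^*a\|\le2^{-j/2}\sqrt{3/2}.
\]
This decomposes $a\{Z\}$ up to the remainder $(a-SS^*a)\{Z\}$, whose norm is at most $1/2$. Repeat the construction on the remainder, $j$ times in all, and include the last remainder among the $b_i\{Z_i\}$. Then $\sum_i\|b_i\|_2\le2\sqrt{3/2}\,2^{-j/2}+2^{-j}$, and there are $O(mj^2)$ summands.
\end{proof}

\begin{lemma}\label{lem:clifford}
A cycle that is a rapid sum $\sum_\sigma a_\sigma\{A_\sigma\}$ with $a_\sigma\in V$ and $A_\sigma\in\cC$ is a rapid sum of relators.
\end{lemma}

\begin{proof}
For $A\in\cC$ and $Q\in\cP$ we have $Q^A\in\cP$ and $QA=AQ^A$. Hence
\begin{equation}\label{eq:average}
\begin{split}
a\{A\}={}&\tfrac12(a+a^Q)\{A\}+\tfrac12a\{Q\}-\tfrac12a^A\{Q^A\}\\
&-R(a/2;Q,A)+R(a/2;A,Q^A).
\end{split}
\end{equation}
By \eqref{eq:half}, we can choose $Q$ so that the first coefficient has norm at most $2^{-1/2}\|a\|_2$. Iterating this for each $\sigma$ expresses the given cycle as a rapid sum of relators plus a rapid sum supported on $\cP$. The latter is again a cycle, so we may assume that all $A_\sigma\in\cP$.

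Now apply \eqref{eq:average} to all terms with the same $Q$. We have $Q^{A_\sigma}=\pm Q$, and the sign is removed by
\[
b\{-Q\}=b\{Q\}+R(b/2;1,1)+R(b/2;-1,-1)-R(b;-1,Q).
\]
The new terms at $Q$ then add up to $\frac12\sum_\sigma(a_\sigma-a_\sigma^{A_\sigma})\{Q\}=0$. Thus the cycle equals the cycle $\sum_\sigma\frac12(a_\sigma+a_\sigma^Q)\{A_\sigma\}$ plus at most five relators for each $\sigma$, with coefficients of norm at most $\|a_\sigma\|_2$.

If $\|a_\sigma\|_2\le Ce^{-\sigma^\alpha}$, then $\sum_\sigma e^{\sigma^\alpha}\|a_\sigma\|_2^2$ is bounded in terms of $C$ and $\alpha$. By \eqref{eq:half}, some $Q$ at least halves this sum. After $h$ such steps the $\sigma$-th coefficient has norm $O(2^{-h/2}e^{-\sigma^\alpha/2})$. So the remaining cycle tends to zero, and the relators produced form a rapid sum.
\end{proof}

\begin{theorem}\label{thm:finite}
For every $r$ there are $C,\alpha>0$ with the following property. For every $k=2^n$, each cycle $\sum_{i=1}^ra_i\{u_i\}$ with $a_i\in M_k$, $\|a_i\|_2\le1$ and $u_i\in U(k)$ equals
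\[
\sum_{\sigma=1}^\infty R(f_\sigma;v_\sigma,v'_\sigma),\qquad\text{where }\|f_\sigma\|_2\le Ce^{-\sigma^\alpha}.
\]
\end{theorem}

\begin{proof}
For a scalar coefficient, iterate $\lambda\{u\}=R(\lambda/2;u,u)+(\lambda/2)\{u^2\}$. We may therefore assume $a_i\in V$.

Put $j_h=2^{2^h}$ for $h\ge1$. In round $h$, apply Lemma~\ref{lem:gain} with $j=j_h$ to every remaining term, and set aside the relators and the terms $c_i\{A_i\}$. After round $h$ the number of remaining terms is at most $r\prod_{i\le h}Cj_i^3$, which is bounded by a polynomial in $j_h$. The norms of their coefficients add up to at most $4r2^{-j_h/2}$. Since $j_{h+1}=j_h^2$, round $h+1$ sets aside polynomially many (in $j_h$) summands, with coefficients of norm $O(j_h^42^{-j_h/2})$.

It follows that the given cycle is a rapid sum of relators plus a rapid sum supported on $\cC$. Lemma~\ref{lem:clifford} applies to the latter.
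\end{proof}

\section{Infinite Sums of Relations}\label{sec:4}

The Hochschild complex allows only finite sums, and Theorem~\ref{thm:finite} controls only Hilbert--Schmidt norms. We remove both obstacles in an auxiliary algebra.

Put $K_n=\C^{2^n}\otimes\ell_2(\Z^2)$ for $n\ge1$, and consider the algebras of bounded sequences $\cM=\prod_nM_{2^n}$ and $\cN=\prod_nB(K_n)$. For a not necessarily bounded sequence $a=(a_n)$ of compact operators on the spaces $K_n$, let
\[
\mu_t(a)=\sup_ns_{\lfloor t2^n\rfloor+1}(a_n)\qquad(t>0).
\]
Since $\mu_{t+t'}(a+a')\le\mu_t(a)+\mu_{t'}(a')$, the following are $\cN$-bimodules:
\begin{align*}
\cW&=\{a\mid\mu_t(a)\le Ct^{-1/2}\text{ for some }C\},&\cW_0&=\cW\cap\cN,\\
\cE&=\{a\mid\mu_t(a)\le Ct^{-1/2}e^{-t^\alpha}\text{ for some }C,\alpha>0\},&\cE_0&=\cE\cap\cN.
\end{align*}

\begin{lemma}\label{lem:bounded}
The map $H_1(\cN,\cE_0)\to H_1(\cN,\cE)$ is injective.
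\end{lemma}

\begin{proof}
Splitting off the largest $2^n$ singular values of $a_n$ shows that $\cW=\cE+\cW_0$. So there is an exact sequence
\[
0\to\cE_0\to\cE\oplus\cW_0\to\cW\to0,
\]
and it suffices to prove $H_*(\cN,X)=0$ for $X=\cW$ and $X=\cW_0$. We use the tensor product argument behind Wodzicki's vanishing theorem (\cite{Wo}; see also \cite[Section~8]{CT}).

Let $q$ be a rank one projection on $\ell_2$. Identify $K_n\otimes\ell_2$ with $K_n\oplus K_n$ so that the first summand is $K_n\otimes q\ell_2$. This gives a homomorphism $\cN\otimes B(\ell_2)\to M_2(\cN)$. Membership in $\cW$ means that $\#\{i\mid s_i(a_n)>s\}\le C2^ns^{-2}$ for all $n$ and $s$, and tensoring with a Hilbert--Schmidt operator preserves such a bound. So we also have a compatible map $X\otimes\cL_2\to M_2(X)$.

If $c$ is a Hochschild cycle for $(\cN,X)$, its shuffle product with $q$ \cite[Section~4.2]{Lo} is obtained by tensoring the coefficients with $q$ and the other entries with $1$. It is a boundary because $q\in[\cL_2,B(\ell_2)]$. The generalized trace sends it to $c$, so $c$ is a boundary.
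\end{proof}

A \emph{field} is a sequence $f$ of functions $f_n:\Z^2\to M_{2^n}$ such that $\sup_n\|f_n(y)\|_2\le Ce^{-|y|^\alpha}$ for some $C,\alpha>0$. Viewed as a sequence of block diagonal operators, it belongs to $\cE$. Indeed, removing the $\lfloor t/2\rfloor$ sites nearest the origin changes $f_n$ by rank at most $t2^n/2$ and leaves Hilbert--Schmidt norm $O(2^{n/2}e^{-t^{\alpha/3}})$. A \emph{unitary field} is an arbitrary sequence $g$ of functions $g_n:\Z^2\to U(2^n)$, viewed as a unitary in $\cN$.

Let $w_1,w_2\in\cN$ be the two coordinate shifts, and put $\Delta_if=f^{w_i}-f$. Let $\Pi_if$ be obtained by summing $f$ along each line in direction $i$ and placing the sum at the point of that line where $y_i=0$. This is again a field. The operator $\Delta_i$ is injective on fields, $\Pi_i\Delta_i=0$, and $\Pi_1\Delta_2=\Delta_2\Pi_1$. Taking tail sums along the lines shows that
\begin{equation}\label{eq:tails}
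f-\Pi_if=\Delta_ih\qquad\text{for some field }h.
\end{equation}
For one-chains of $(\cN,\cE)$ modulo boundaries, let $\equiv$ denote congruence modulo the subgroup of all $f_1[w_1]+f_2[w_2]$ with $f_1,f_2$ fields.

\begin{lemma}\label{lem:fields}
Let $f$ be a field and let $g,g'$ be unitary fields.
\begin{enumerate}
\item[(i)] If $g_n(y)=g'_n(y)$ whenever $f_n(y)\ne0$, then $f[g]=f[g']$.
\item[(ii)] $f^{w_i}[g^{w_i}]\equiv f[g]$.
\item[(iii)] If $g^{w_i}=g$, then $f[g]\equiv(\Pi_if)[g]$.
\item[(iv)] If $c\in H_1(\cN,\cE)$ and $c\equiv0$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $u=g^{-1}g'$, we have $f[g']-f[g]=f^g[u]=f^g\,d(u-1)$, which vanishes by \eqref{eq:local}.

(ii) Applying \eqref{eq:cocycle} to $gw_i=w_ig^{w_i}$ gives $f[g]+f^g[w_i]=f[w_i]+f^{w_i}[g^{w_i}]$.

(iii) Combine (ii) and \eqref{eq:tails}.

(iv) Write $c=f_1[w_1]+f_2[w_2]$, so that $\Delta_1f_1+\Delta_2f_2=0$. Applying $\Pi_1$ gives $\Delta_2\Pi_1f_2=0$, hence $\Pi_1f_2=0$. Thus $f_2=\Delta_1h$ for a field $h$, and then $f_1=-\Delta_2h$. Finally, $(\Delta_1h)[w_2]=(\Delta_2h)[w_1]$ by \eqref{eq:cocycle}, because $w_1w_2=w_2w_1$.
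\end{proof}

Let $P_0$ be the projection of $\ell_2(\Z^2)$ onto the basis vector at the origin, and let $\iota(a)=a\otimes P_0$. This maps $\cM$ into $\cE_0\subset\cN$.

\begin{proposition}\label{prop:sum}
The map $\iota:H_1(\cM,\cM)\to H_1(\cN,\cE_0)$ is zero.
\end{proposition}

\begin{proof}
The unitaries span $\cM$ over $\Q$, so every class has the form $c=\sum_{i=1}^ra_i[u_i]$ with $u_i$ unitary. Apply Theorem~\ref{thm:finite} in each coordinate $n$. Its constants do not depend on $n$, which we omit from the notation. List the $r$ pairs $(a_i,u_i)$, followed by the pairs
\[
(-f_\sigma,v_\sigma),\quad(-f_\sigma^{v_\sigma},v'_\sigma),\quad(f_\sigma,v_\sigma v'_\sigma)\qquad(\sigma=1,2,\dots),
\]
as a single sequence $(b_l,g_l)$, $l\ge1$. The theorem says that
\begin{equation}\label{eq:cancel}
\sum_{l:\,g_l=g}b_l=0\qquad\text{for every unitary }g.
\end{equation}

Let $m(l)\le l$ be the first index $m$ with $g_m=g_l$. Let $b$ take the value $b_l$ at $(l,m(l))$ and vanish elsewhere; it is a field. Define unitary fields by $g'(l,m)=g_l$ and $g''(l,m)=g_m$, where $g_l=1$ for $l\le0$. They agree on the support of $b$, and they are invariant under $w_2$ and $w_1$ respectively. By Lemma~\ref{lem:fields}(i),(iii) and \eqref{eq:cancel},
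\[
(\Pi_2b)[g']\equiv b[g']=b[g'']\equiv(\Pi_1b)[g'']=0.
\]

The field $\Pi_2b$ has the value $b_l$ at $(l,0)$. Split it into its first $r$ values and three further pieces according to $l\bmod3$. Using Lemma~\ref{lem:fields}(i),(ii), translate the first $r$ pieces to the origin, and translate the other three by at most two steps to the sites $(r+3\sigma,0)$. We get
\[
(\Pi_2b)[g']\equiv\sum_{i=1}^r(a_i\otimes P_0)[u_i\otimes1]-f[v]-f^v[v']+f[vv'],
\]
where $f,v,v'$ take the values $f_\sigma,v_\sigma,v'_\sigma$ at $(r+3\sigma,0)$, and $0,1,1$ elsewhere. The last three terms cancel by \eqref{eq:cocycle}, and the first sum is $\iota(c)$ by \eqref{eq:local}. Thus $\iota(c)\equiv0$. Lemmas~\ref{lem:fields}(iv) and~\ref{lem:bounded} conclude the proof.
\end{proof}

To pass to arbitrary cycles we use the standard simultaneous block tridiagonal form of finitely many operators.

\begin{theorem}\label{thm:vanish}
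If $I$ is em-stable, then $H_1(B,I)=0$.
\end{theorem}

\begin{proof}
Let $c=\sum_{i=1}^ra_i\,dx_i$ with $\sum_i[a_i,x_i]=0$, and put $\xi=\sum_is(a_i)\in\Sigma(I)$. Fix a power of two $K\ge6r+2$, and put $P_\nu=0$ for $\nu\le0$. For $\nu\ge0$, let $P_{\nu+1}$ project onto the span of the following: $P_\nu H$ and its images under all $a_i,a_i^*,x_i,x_i^*$; the first $K^\nu$ left and right singular vectors of each $a_i$; and the $(\nu+1)$-st vector of a fixed orthonormal basis. Then $P_\nu\uparrow1$, the rank of $P_\nu$ is at most $K^\nu$, and all $a_i,x_i$ are block tridiagonal with respect to the projections $P_\nu-P_{\nu-1}$. Also
\[
\|a_i-P_\nu a_iP_\nu\|\le2\varepsilon_\nu,\qquad\text{where }\varepsilon_\nu:=\xi_{\lceil K^{\nu-1}\rceil}\quad(\nu\ge0).
\]

The two expressions for
\[
y_\nu:=\sum_i[P_\nu a_iP_\nu,x_i]=-\sum_i[a_i-P_\nu a_iP_\nu,x_i]
\]
show that $y_\nu$ is supported on $P_{\nu+1}-P_{\nu-2}$, has trace zero, and has norm $O(\varepsilon_\nu)$. Use Lemma~\ref{lem:two} on this subspace to write $y_\nu=\sum_{l=1}^2[f_{l,\nu},g_{l,\nu}]$, taking all these operators to be zero for $\nu=0$. Put
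\[
a_{i,\nu}=P_\nu a_iP_\nu-P_{\nu-1}a_iP_{\nu-1},\qquad E_\nu=P_{\nu+1}-P_{\nu-3}.
\]
The operator $a_{i,\nu}$ is supported on $P_\nu-P_{\nu-2}$ and has norm $O(\varepsilon_{\nu-1})$.

For a residue $\rho$ modulo $4$, let $\bigoplus$ denote the sum over the $\nu\ge1$ congruent to $\rho$. The corresponding $E_\nu$ are mutually orthogonal. Define
\begin{align*}
c_\rho={}&\sum_i\Big(\bigoplus a_{i,\nu}\Big)\,d\Big(\bigoplus E_\nu x_iE_\nu\Big)
-\sum_l\Big(\bigoplus f_{l,\nu}\Big)\,d\Big(\bigoplus g_{l,\nu}\Big)\\
&+\sum_l\Big(\bigoplus f_{l,\nu-1}\Big)\,d\Big(\bigoplus g_{l,\nu-1}\Big).
\end{align*}
All the operators here are block diagonal with respect to these $E_\nu$. The block $E_\nu$ has dimension at most $k=K^{\nu+1}$, and on it the coefficients have norm $O(\eta_k)$, where $\eta=D_{K^3}\xi\in\Sigma(I)$. The sequence in which each $\eta_{2^n}$ is repeated $2^n$ times is at most $D_2\eta$, so the coefficients belong to $I$.

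On $E_\nu$ the boundary of $c_\rho$ is $(y_\nu-y_{\nu-1})-y_\nu+y_{\nu-1}=0$, so $c_\rho\in H_1(B,I)$. By \eqref{eq:local} with $P=\bigoplus(P_\nu-P_{\nu-2})$, we may replace $\bigoplus E_\nu x_iE_\nu$ by $x_i$ in its definition. Hence $c=\sum_\rho c_\rho$.

It remains to show that each $c_\rho$ vanishes, and by Morita invariance we may do this on $H\oplus H$. Identify the $K_n$ with mutually orthogonal subspaces of $H\oplus H$, in such a way that each block $E_\nu H$ of $c_\rho$ lies in the copy of $\C^{2^n}$ at the origin of $\Z^2$, where $2^n=K^{\nu+1}$. This embeds $\cN$ in $B(H\oplus H)$.

For $a\in\cE_0$ there are $C,\alpha>0$ with $s_i(a_n)\le Ce^{-j^\alpha}$ whenever $(j-1)2^n<i\le j2^n$. So the singular values of $\bigoplus_n\eta_{2^n}a_n$ are dominated by the rearrangement of $\langle C(D_2\eta)_ie^{-j^\alpha}\rangle$. By Lemma~\ref{lem:forms}(iii), $a\mapsto\bigoplus_n\eta_{2^n}a_n$ is an $\cN$-bimodule map $\cE_0\to I$. By construction, $c_\rho$ is in the image of
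\[
H_1(\cM,\cM)\xrightarrow{\ \iota\ }H_1(\cN,\cE_0)\longrightarrow H_1(B(H\oplus H),I),
\]
which is zero by Proposition~\ref{prop:sum}.
\end{proof}

\section{Symplectic Volume and Nonzero Classes}\label{sec:5}

For square matrix valued polynomials $u,v$ of the same size, define the real two-form
\[
\langle u,v\rangle:=\re\Tr(du\wedge dv)=d\re\Tr(u\,dv).
\]
In this section $d$ is the exterior derivative, and Hochschild chains are written as tensors. We have
\begin{equation}\label{eq:forms}
\langle u,v\rangle=-\langle v,u\rangle,\qquad\langle f,yz\rangle=\langle fy,z\rangle+\langle zf,y\rangle.
\end{equation}
These are the relations defining $HC_1$, an observation familiar from noncommutative symplectic geometry \cite{Ko}. For $k\times k$ matrices, $\langle u,v\rangle$ is a sum of $2k^2$ forms $dp\wedge dq$, where $p$ and $q$ run, up to sign, through the real and imaginary parts of the entries of $u$ and $v$.

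The next lemma follows the method of bounding volumes by counting solutions of polynomial systems \cite{YC}. A volume estimate of a related kind, for polynomial gradient maps, appears in \cite[Appendix~A]{HKSY}. We use Milnor's theorem \cite{Mi}, by which a subset of $\R^M$ defined by equations of degree at most $5$ has at most $9^M$ connected components. We also use standard facts on semialgebraic sets: existence of selections, smoothness off a set of smaller dimension, and the fiber dimension formula \cite{vdD}.

\begin{lemma}\label{lem:volume}
Let $\kappa$ be even, let $\beta$ be the standard symplectic form of $\R^{2\kappa}$, and let $0<\varepsilon\le1$. Suppose that $p_i,q_i$, $1\le i\le N$, are real polynomials of degree at most $2$ on $\R^{2\kappa}\times\R^M$, and that on this space
\[
\beta=\sum_{i\le\kappa/2}dp_i\wedge dq_i+\varepsilon\sum_{i>\kappa/2}dp_i\wedge dq_i.
\]
Put $\Phi=\sum_i(p_i^2+q_i^2)$. Then for $\rho>0$, the set of $x\in\R^{2\kappa}$ such that $\Phi(x,y)<\rho$ for some $y$ has measure at most
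\[
2^N\,9^{2\kappa+M}\,\varepsilon^{\kappa/2}\,(e\pi\rho/\kappa)^\kappa.
\]
\end{lemma}

\begin{proof}
Put $\Phi_\delta=\Phi+\delta\sum_iy_i^6$. The set in question is the increasing union, as $\delta\downarrow0$, of the open sets $U_\delta=\{x\mid\min_y\Phi_\delta(x,y)<\rho\}$. So it suffices to bound the measure of $U_\delta$.

Let $\Gamma=\{(x,y)\mid\nabla_y\Phi_\delta=0\}$. For fixed $x$, its equations express each $y_i^5$ by terms of lower total degree. The quotient of $\R[y]$ by these equations is therefore finite dimensional. So $\Gamma$ has finite fibers over $\R^{2\kappa}$, and $\dim\Gamma\le2\kappa$.

Choose a semialgebraic minimizer $y(x)$ on $U_\delta$. Its graph lies in $\Gamma$, and it is $C^1$ off a null set. For $J\subset\{1,\dots,N\}$ with $|J|=\kappa$, let
\[
F_J(x)=\big(p_i(x,y(x)),\,q_i(x,y(x))\big)_{i\in J}\in\R^{2\kappa}.
\]
Pull back the assumed identity to the graph and take its $\kappa$-th exterior power. Every $J$ contains at least $\kappa/2$ indices exceeding $\kappa/2$, so
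\[
1\le\varepsilon^{\kappa/2}\sum_J|\det F_J'(x)|\qquad\text{a.e. on }U_\delta.
\]
The map $F_J$ takes values in a ball of volume $(\pi\rho)^\kappa/\kappa!\le(e\pi\rho/\kappa)^\kappa$. Since $\dim\Gamma\le2\kappa$, almost every fiber of $(p_i,q_i)_{i\in J}$ on $\Gamma$ is finite, and by Milnor's theorem it then has at most $9^{2\kappa+M}$ points. Integrate the last display and apply the area formula to each of the at most $2^N$ maps $F_J$.
\end{proof}

\begin{theorem}\label{thm:nonvanish}
If $HC_1(B:I)$ is countable, then $I$ is em-stable.
\end{theorem}

\begin{proof}
Fix $\xi\in\Sigma(I)$ with $\xi_1\le1$. We verify Lemma~\ref{lem:forms}(ii). In this proof $k$ and $n$ range over the powers of two, and $H=\bigoplus_k\C^k$.

\emph{Random cycles.} Let $\Theta_k$ be the set of tuples $\theta_k=(a_{i,k},x_{i,k})_{i=1}^4$ of contractions in $M_k$. It is a subset of $\R^{2\kappa}$ with $\kappa=8k^2$. The operator norm unit ball of $M_k$ has volume $\pi^{k^2}\prod_{j=0}^{k-1}j!/(k+j)!\ge k^{-k^2}$ \cite{Hua}, so $\Theta_k$ has volume at least $k^{-\kappa}$. Give $\Theta=\prod_k\Theta_k$ the product of the normalized Lebesgue measures.

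By Lemma~\ref{lem:two} we can choose $a_{i,k},x_{i,k}$ for $i=5,6$, of norm at most $8$ and depending semialgebraically on $\theta_k$, so that $\sum_{i=1}^6[a_{i,k},x_{i,k}]=0$. Then
\[
c(\theta)=\sum_{i=1}^6a_i\otimes x_i,\qquad a_i=\bigoplus_k\xi_ka_{i,k}\in I,\quad x_i=\bigoplus_kx_{i,k},
\]
is a cycle. Since $HC_1(B:I)$ is countable, there is $\theta^0$ such that the set $\Theta'$ of those $\theta$ for which $c(\theta)$ and $c(\theta^0)$ have the same class is not contained in a null set. Fix $\theta^0$ and write $c(\theta^0)=\sum_ia_i^0\otimes x_i^0$.

\emph{Truncation.} Let $\theta\in\Theta'$. By \eqref{eq:HC} there are finitely many $f_l,g_l,h_l\in I$ and $y_l,z_l\in B$ such that, with $w_l=y_lz_l$, the tensor
\begin{equation}\label{eq:relation}
\begin{split}
\sum_i(a_i\otimes x_i-a_i^0\otimes x_i^0)
&-\sum_l(f_ly_l\otimes z_l-f_l\otimes w_l+z_lf_l\otimes y_l)\\
&-\sum_l(g_l\otimes h_l+h_l\otimes g_l)
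\end{split}
\end{equation}
is zero. Choose a basis $X_1,\dots,X_L$ of the $\Q$-span of the second tensor factors. The \emph{type} $\tau$ of this relation consists of the numbers of terms, the rational linear forms expressing the second factors in the $X_j$, and an integer bound for the norms of the $X_j$ and $f_l$. There are countably many types. Constants denoted by $C$ will depend only on $\tau$. Put
\[
\eta=\xi+\sum_l\big(s(f_l)+s(g_l)+s(h_l)\big)\in\Sigma(I).
\]

Given $n$, let $a_i'$ and $a_i^{0\prime}$ be the restrictions of $a_i$ and $a_i^0$ to $H_n=\bigoplus_{k\le n}\C^k$, extended by zero. Let $f_l',g_l',h_l'$ be the truncations of $f_l,g_l,h_l$ to their first $n$ singular values. In the \emph{first} tensor factors of \eqref{eq:relation}, replace $a_i,a_i^0,f_l,g_l,h_l$ by their primed versions, and expand the result as
\begin{equation}\label{eq:R}
\sum_jR_j\otimes X_j.
\end{equation}
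Each $R_j$ is a polynomial of degree at most two in the primed operators and $X_1,\dots,X_L$, determined by $\tau$. It vanishes when the primes are removed, so $\|R_j\|\le C\eta_n$.

Choose subspaces $H_n\subset E\subset E'$ such that $E$ contains the ranges of the primed operators and of their adjoints, and $E'$ contains all $X_jE$. We can take their dimensions to be fixed multiples of $n$ depending only on $\tau$. Extend the standard basis of $H_n$ to orthonormal bases of $E$ and then $E'$, and compress all operators to $E'$. The polynomials $R_j$, evaluated on these matrices, still have norm at most $C\eta_n$. Moreover $P(w_l-y_lz_l)P=0$ for these matrices, where $P$ is the coordinate projection onto $E$.

\emph{An identity of two-forms.} We now treat these matrices as variables. Fix $\tau$, fix $k\le n$ with $\xi_k>0$, and fix $\theta_{k'}$ for all $k'\ne k$. The main variable is $\theta_k\in\R^{2\kappa}$. The auxiliary variables are the entries of $a_{i,k},x_{i,k}$ for $i=5,6$, of the matrices $X_j,g_l',h_l'$ on $E'$, and of the matrices $f_l'$ on $E$. There are at most $Cn^2$ of them.

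The symbols $x_i,x_i^0,y_l,z_l,w_l,g_l,h_l$ now denote the linear forms in the $X_j$ prescribed by $\tau$. The matrices $a_i^{0\prime}$ are constant, and $a_i'$ is constant except for its block $\xi_ka_{i,k}$. In the formal expansion \eqref{eq:R}, replace each $u\otimes v$ by $\langle u,v\rangle$ and use \eqref{eq:forms}. Writing $x_i|_k$ for the compression of $x_i$ to $\C^k$, we obtain, identically in all the variables,
\begin{equation}\label{eq:identity}
\begin{split}
\xi_k\sum_{i=1}^6\langle a_{i,k},x_{i,k}\rangle
={}&\sum_j\langle R_j,X_j\rangle+\sum_{i=1}^6\langle x_i|_k-x_{i,k},\,\xi_ka_{i,k}\rangle\\
&+\sum_l\langle P(w_l-y_lz_l)P,\,f_l'\rangle\\
&+\sum_l\big(\langle h_l'-h_l,\,g_l'\rangle+\langle g_l'-g_l,\,h_l'\rangle\big).
\end{split}
\end{equation}
Write the right side as $\sum_s\langle u_s,v_s\rangle$. At a point arising from a relation of type $\tau$ as above, we have
\begin{equation}\label{eq:small}
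\|u_s\|\le C_0\eta_n,\qquad\|v_s\|<C_0,\qquad\|a_{i,k}\|,\|x_{i,k}\|<C_0\quad(i=5,6),
\end{equation}
where $C_0$ depends only on $\tau$.

\emph{The probability estimate.} For $0<\varepsilon\le1$, let $\mathcal A(\tau,k,n,\varepsilon)$ be the set of $\theta\in\Theta$ for which some value of the auxiliary variables satisfies $\|u_s\|<\varepsilon\xi_k$ for all $s$, together with the strict inequalities in \eqref{eq:small}. This is an open condition on finitely many blocks of $c(\theta)$, so the set is Borel.

Divide \eqref{eq:identity} by $\xi_k$ and rewrite it as
\[
\sum_{i=1}^4\langle a_{i,k},x_{i,k}\rangle=-\sum_{i=5}^6\langle a_{i,k},x_{i,k}\rangle+\varepsilon\sum_s\Big\langle\frac{u_s}{\varepsilon\xi_k},v_s\Big\rangle.
\]
The left side is the standard symplectic form of $\R^{2\kappa}$, up to the signs and order of the coordinates. The first sum on the right consists of $4k^2=\kappa/2$ forms $dp\wedge dq$. So Lemma~\ref{lem:volume} applies with $M,N\le Cn^2$. We can take $\rho=Cn$, because we have boundedly many matrices of size $O(n)$ and of bounded operator norm. Dividing by the volume of $\Theta_k$ and using Fubini's theorem,
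\[
\operatorname{Prob}\mathcal A(\tau,k,n,\varepsilon)\le e^{Cn^2}(Cn/k)^{8k^2}\varepsilon^{4k^2}\le e^{C_\tau n^2}\varepsilon^{4k^2},
\]
with $C_\tau\ge1$ depending only on $\tau$. For $\varepsilon=e^{-C_\tau(n/k)^2}$ this is at most $e^{-n^2}$, which is summable over the pairs $k\le n$.

By the Borel--Cantelli lemma, some $\theta\in\Theta'$ belongs, for each type, to only finitely many of these sets. Take the type $\tau$ and the sequence $\eta$ associated with this $\theta$. Then \eqref{eq:small} forces
\[
e^{-C_\tau(n/k)^2}\xi_k\le C_0\eta_n\qquad\text{for all large }n\text{ and all }k\le n.
\]
Given integers $i$ and $m$, let $n$ and $k$ be the largest powers of two not exceeding $i$ and $\lceil i/m\rceil$. Then $k\le n\le2mk$ and $n\ge\lceil i/2\rceil$. So for all large $i$ and all $m$,
\[
e^{-4C_\tau m^2}(D_m\xi)_i\le C_0(D_2\eta)_i.
\]
Since $I$ contains the finite rank operators, $\sup_me^{-4C_\tau m^2}D_m\xi\in\Sigma(I)$.
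\end{proof}

\section{Exponential Means and $K$-Theory}\label{sec:6}

Theorems~\ref{thm:vanish} and~\ref{thm:nonvanish}, together with \eqref{eq:HC}, give our main result.

\begin{theorem}\label{thm:main}
For every nonzero proper ideal $I$ of $B=B(H)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $I$ is em-stable.
\item[(ii)] $H_1(B,I)=0$.
\item[(iii)] $HC_1(B:I)=0$.
\item[(iv)] $HC_1(B:I)$ is countable.
\end{enumerate}
\end{theorem}

From Proposition~\ref{prop:examples} we obtain:

\begin{corollary}
$H_1(B,I)=0$ for every quasi-Banach, am-closed or am-open ideal, and for the soft interior and soft cover of any such ideal. For a principal ideal, $H_1(B,(\xi))=0$ if and only if $\xi$ satisfies the $\Delta_{1/2}$-condition.
\end{corollary}

Following \cite{CT}, call $I$ \emph{sub-harmonic} if for some $p>0$ the ideal $I_\infty=\bigcup_nI^{1/n}$ is closed under tensoring with operators in $\cL_p$. Every quasi-Banach ideal is sub-harmonic, since a complete $p$-normed ideal and all its roots are closed under tensoring with $\cL_p$. Every ideal lying between two Schatten ideals is also sub-harmonic.

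For sub-harmonic $I$ and $m\ge1$ there is a natural exact sequence
\begin{equation}\label{eq:wod}
\begin{split}
0\to HC_{2m-1}(B:I)&\to K_{2m}(B:I)\to\Z\\
&\xrightarrow{\ \delta_m\ }HC_{2m-2}(B:I)\to K_{2m-1}(B:I)\to0.
\end{split}
\end{equation}
This is \cite[Theorem~6]{Wo}. It follows from \cite[Theorem~7.1.1]{CT} and the equalities $K_0(I)=\Z$ and $K_{-1}(I)=0$ proved in the same paper. Since $B$ is an infinite sum ring, $K_*(B)=0$, and hence $K_n(B:I)\cong K_{n+1}(B/I)$.

\begin{theorem}\label{thm:K2}
Let $I$ be sub-harmonic. If $I$ is em-stable, and in particular if $I$ is any quasi-Banach ideal, then
\[
K_2(B:I)\cong K_3(B/I)\cong
\begin{cases}\Z&\text{if }\omega\in\Sigma(I),\\0&\text{if }\omega\notin\Sigma(I).\end{cases}
\]
If $I$ is not em-stable, these groups contain a rational vector space of uncountable dimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:wod}, it remains only to identify the kernel of $\delta_1$. A sub-harmonic ideal contains a power of $\diag\omega$, and hence contains $\cL_q$ for some $q<1$. The trace identifies $\cL_q/[\cL_q,B]$ with $\C$ \cite{An,DFWW}. The Fredholm determinant shows that $K_1(B:\cL_q)$ has $\C^\times$ as a direct summand, so it has torsion. By \eqref{eq:wod}, $\delta_1\ne0$ for $\cL_q$.

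By naturality, for $I$ the element $\delta_1(1)$ is a nonzero scalar times the class of a rank one projection in the complex vector space $I/[I,B]$. Therefore $\delta_1$ is zero if $\omega\in\Sigma(I)$ and injective otherwise.
\end{proof}

\begin{example}
As in \cite[Example~2.20]{KW1}, let $\xi_1=1$ and $\xi_j=1/k!$ for $((k-1)!)^2<j\le(k!)^2$. Then $\omega=O(\xi)$ and $\xi\le\omega^{1/2}$, so
\[
\cL_{1/3}\subset(\xi^3)\subset\cL_1.
\]
The sequence $\xi^3$ fails the $\Delta_{1/2}$-condition. Thus $K_2(B:(\xi^3))$ is uncountable, although $K_2(B:\cL_{1/3})=K_2(B:\cL_1)=0$.
\end{example}

For Schatten ideals we also obtain the cyclic homology group that follows the first nonzero one, which was located by Wodzicki (see \cite{Wo} and \cite[Introduction]{Co}).

\begin{corollary}
Let $0<p<\infty$ and $m=\lceil p\rceil$. Then $HC_{2m-1}(B:\cL_p)=0$, and so $K_{2m}(B:\cL_p)\to\Z$ is injective.
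\end{corollary}

\begin{proof}
Finitely generated one-sided ideals of $B$ are projective, so every ideal is flat. For a flat ideal, Quillen's spectral sequence \cite{Qu} gives a finite filtration of $HC_n(B:I)$ whose quotients are subquotients of the groups $H_{n+2-2j}(B,I^j)$, $j\ge1$. Here these are $H_{2(m-j)+1}(B,\cL_{p/j})$ for $1\le j\le m$.

For $j<m$ we have $p/j>1$. Then $\cL_{p/j}$ is closed under tensor products and contains $\diag\omega$, so its homology vanishes by the argument of Lemma~\ref{lem:bounded}. For $j=m$ apply Theorem~\ref{thm:vanish}.
\end{proof}

\begin{remark}
Sub-harmonicity enters only through \eqref{eq:wod}, and we do not know whether Theorem~\ref{thm:K2} holds without it. Nor do we know whether em-stability implies $H_n(B,I)=0$ for $n\ge2$, even for $I=\cL_1$. The construction in Section~\ref{sec:3} is specific to degree one.
\end{remark}

\end{document}
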